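\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gtwo}{\Gamma_2}
\newcommand{\Slin}{\mathcal S}
\newcommand{\Con}{\mathcal C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title[A short proof of regularity for the quadratic Hessian equation]{A Short Proof of Interior \(C^{2,\alpha}\) Regularity for the Quadratic Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior \(C^{2,\alpha}\) estimate of Chen, Zhou and Zhu for admissible solutions of \(\sigma_2(D^2u)=f\), where \(f\) is positive and H\"older continuous.
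The Hessian bound comes from maximizing the concavity function of \(u-\frac A2|x|^2\), with the number \(A\) treated as one of the variables.
The equation enters this argument through one elementary inequality for block matrices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:pde}
 \sigma_2(D^2u)=f>0
\end{equation}
in dimension \(n\ge2\).
Here \(\sigma_2(H)=\frac12\big((\tr H)^2-|H|^2\big)\) for a symmetric matrix \(H\) of any size, and \(|H|\) is the Frobenius norm.
A \(C^2\) function is called admissible if its Hessian takes values in the cone
\[
 \Gtwo=\{H\in\Sym(n):\tr H>0,\ \sigma_2(H)>0\}.
\]
Our aim is a short proof of the following two theorems of Chen--Zhou--Zhu \cite{CZZ}.

\begin{theorem}\label{thm:smooth}
Let \(n\ge2\), \(0<\alpha<1\), and let \(f\in C^\alpha(B_2)\) satisfy \(f\ge f_0>0\).
Every admissible solution \(u\in C^\infty(B_2)\) of \eqref{eq:pde} obeys
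\[
 \norm u_{C^{2,\alpha}(B_{1/2})}
 \le C\big(n,\alpha,f_0,\norm f_{C^\alpha(B_2)},\norm u_{L^\infty(B_2)}\big).
\]
\end{theorem}

A continuous function \(u\) is an admissible viscosity solution of \eqref{eq:pde} if two conditions hold.
First, any \(C^2\) function \(\phi\) touching \(u\) from above at \(x\) has \(D^2\phi(x)\in\overline\Gtwo\) and \(\sigma_2(D^2\phi(x))\ge f(x)\).
Second, any \(C^2\) function \(\phi\) touching \(u\) from below at \(x\), with \(D^2\phi\in\overline\Gtwo\) near \(x\), has \(\sigma_2(D^2\phi(x))\le f(x)\).

\begin{theorem}\label{thm:viscosity}
With \(f\) as above, every admissible viscosity solution \(u\in C(B_2)\) of \eqref{eq:pde} belongs to \(C^{2,\alpha}_{\mathrm{loc}}(B_2)\).
\end{theorem}

The central point is an interior bound for \(D^2u\).
In the plane this is due to Heinz \cite{Heinz}.
For constant \(f\) it was proved by Warren--Yuan \cite{WY} when \(n=3\) and by Shankar--Yuan \cite{SY25} when \(n=4\).
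Results in all dimensions under convexity-type hypotheses include \cite{GQ,MSY,Mooney,SY20} and, for H\"older \(f\), \cite{ZZ}.
Li--Wu \cite{LW} settled the case of constant \(f\) in every dimension by a reduction to the Pogorelov estimate of Chou--Wang \cite{CW}.
The proof in \cite{CZZ} combines that reduction with resolvent averaging, propagation of large traces, and an auxiliary Dirichlet problem with a trace cutoff.

Several other approaches have appeared since.
Lyu \cite[Section~4]{LyuW} rederived the theorems from a new \(W^{2,p}\) estimate and the second-difference estimate of \cite{CZZ}.
Jin--Liu--Zhang \cite{JLZ} gave a regularity criterion for \(k\)-Hessian equations in terms of radial averages.
The closest work, and the simplest earlier argument known to us, is that of Hung--Liu--Trudinger \cite{HLT}.
They bound \(D^2u\) in terms of \(\norm{Du}_{L^\infty}\) by a maximum principle on triples of collinear points.
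They also allow Dini continuous data depending on \(u\) and \(Du\), which we do not consider.
The idea of treating \eqref{eq:pde} by a localized three-point function with a movable middle point is theirs, and we use it here.

In \cite{HLT} the penalty contains a profile in the length of the chord, obtained from a Riccati equation.
The proof then needs separate bounds at the three points, formulas for the differences of the gradients, and a lower bound for one coefficient of the linearized operator.
These feed into a reflected second variation, whose mixed terms have to be absorbed.
Our contribution is a different test function, for which these steps are replaced by two Taylor expansions with no mixed terms to absorb.

Here is an outline.
For \(x=\lambda y+(1-\lambda)z\), let
\[
 \Con[w]=\lambda w(y)+(1-\lambda)w(z)-w(x)
\]
be, up to sign, Korevaar's concavity function \cite{Korevaar}.
We maximize
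\[
 A\,\Con\Big[u-\frac A2|\cdot|^2\Big]-M^2|x|^4-M^2\Big(2-\frac{\log A}{L}\Big)_+^{4/\alpha}
\]
over \(y,z,\lambda\) \emph{and} \(A\), where \(M\) bounds the gradient and \(L\) is large.
The penalty depends only on \(x\) and \(A\).
Hence, at a positive maximum, \(u-\frac A2|\cdot|^2\) has the same tangent plane at \(y\) and \(z\), as in the theory of envelopes \cite{ALL,LL}.
After this plane is subtracted, the second variations can be read off directly.
Moving \(x\) gives a block diagonal lower bound for \(D^2u(x)\), with the entry \(A>e^L\) in the direction of the chord.
Stretching the chord while decreasing \(A\) gives an upper bound for the same entry of \(\lambda D^2u(y)+(1-\lambda)D^2u(z)\).
The values of \(\sigma_2\) at these two matrices are then incompatible with the H\"older continuity of \(f\).

The matrix inequality used in the last step also bounds \(M\) by the oscillation of \(u\), in a few lines.
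Thus the full Hessian bound uses only calculus and the basic properties of \(\Gtwo\).
The rest of the paper cites three classical results: the Evans--Krylov--Caffarelli estimate, the linear Schauder estimate, and the solvability of the Dirichlet problem on a ball.

Section~\ref{sec:block} contains the matrix inequality and the gradient bound.
Section~\ref{sec:concavity} passes from the gradient to the Hessian.
Section~\ref{sec:completion} deduces Theorems~\ref{thm:smooth} and~\ref{thm:viscosity}.

\section{From a block inequality to a gradient bound}\label{sec:block}

Every \(H\in\Gtwo\) satisfies \(|H|<\tr H\), and therefore
\[
 \Slin(H):=D\sigma_2(H)=(\tr H)I-H>0.
\]
We use the following standard facts \cite{CNS}.
The cone \(\Gtwo\) is convex, and \(G=\sqrt{\sigma_2}\) is concave on it.
If \(H\in\Gtwo\) and \(\widetilde H\ge H\), then \(\widetilde H\in\Gtwo\) and \(\sigma_2(\widetilde H)\ge\sigma_2(H)\).

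For \(\xi\in\mathbb R^n\) we put \(\xi'=\xi-\xi_1e_1\).
For \(Y\in\Sym(n)\), we denote by \(Y'\) the matrix obtained by deleting the first row and column.

\begin{lemma}\label{lem:block}
Let \(X,Y\in\Gtwo\) with \(\sigma_2(Y)\ge1\).
Suppose that \(A,\eps,\delta\ge0\) and \(b\in\mathbb R\) satisfy
\[
 X+\eps I\ge\diag(A,Y'),\qquad Y_{11}\le b,\qquad \sigma_2(X)-\sigma_2(Y)\le\delta.
\]
Then \(T=\tr Y'\) satisfies
\begin{equation}\label{eq:block}
 (A-b-n\eps)\,T\le n\eps A+\delta.
\end{equation}
Moreover \(T>-b\), and \(T\ge1/(1+b)\) when \(b\ge0\).
\end{lemma}

\begin{proof}
We have \(T=\Slin(Y)_{11}>0\) and \(T+b\ge\tr Y>0\).
Also
\begin{equation}\label{eq:Y}
 1\le\sigma_2(Y)=Y_{11}T-\sum_{j\ge2}Y_{1j}^2+\sigma_2(Y')\le bT+\sigma_2(Y').
\end{equation}
Since \(\sigma_2(Y')\le T^2\), it follows that \(T(b+T)\ge1\).
For \(b\ge0\) this gives \(T\ge1/(1+b)\).

Let \(H=\diag(A,Y')\), whose trace is \(A+T>0\).
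For \(0\le t\le\eps\),
\[
 \sigma_2(H-tI)=\sigma_2(H)-(n-1)t\tr H+\binom n2t^2
 \ge AT+\sigma_2(Y')-n\eps(A+T)=:q.
\]
We claim that \(\sigma_2(X)\ge q\).
This is clear if \(q\le0\).
If \(q>0\), then \(\tr(H-tI)\) cannot vanish for \(0\le t\le\eps\), because traceless matrices have \(\sigma_2\le0\).
Hence \(H-\eps I\in\Gtwo\), and the claim follows from \(X\ge H-\eps I\).
Together with \eqref{eq:Y}, it gives \(\delta\ge(A-b)T-n\eps(A+T)\), which is \eqref{eq:block}.
\end{proof}

The first application uses the two-point method of Ishii--Lions \cite{IL}.
Liu--Ma--Zang \cite[Section~2.2]{LMZ} apply this method, with a quadratic profile, to the homogeneous \(k\)-Hessian equation.
Gradient estimates for rough right-hand sides are studied in \cite{He,LMZ,LyuC}, and we claim no novelty for the next statement.

\begin{proposition}\label{prop:gradient}
Let \(u\in C^2(\overline B_2)\) be admissible, with \(1\le\sigma_2(D^2u)\le\Lambda\).
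Then
\[
 |Du(0)|\le4n\osc_{B_2}u+\sqrt\Lambda.
\]
\end{proposition}

\begin{proof}
Put \(K=\osc_{B_2}u\) and \(N=4nK+\sqrt\Lambda\).
We show that
\[
 u(y)-u(x)-N\Big(|y-x|-\frac12|y-x|^2\Big)-K|x|^2\le0
 \qquad\text{for }|x|\le1,\ |y-x|\le1.
\]
Taking \(x=0\) and \(y\to0\) then proves the proposition.

The inequality holds when \(|x|=1\), when \(|y-x|=1\), and when \(y=x\).
If it fails somewhere, the left side therefore has an interior maximum with \(y\ne x\).
Rotate so that \(y-x=de_1\) with \(d>0\), and set \(X=D^2u(x)\), \(Y=D^2u(y)\).
Moving \(y\) alone in the direction \(e_1\) gives \(Y_{11}\le-N\).
Moving \((x,y)\) to \((x+\xi,y+\xi')\) changes the distance to \(d-\xi_1\), and the second derivative test in \(\xi\) gives
\[
 X+2KI\ge\diag(N,Y').
\]
Apply Lemma~\ref{lem:block} with \(A=N\), \(b=-N\), \(\eps=2K\), \(\delta=\Lambda\).
Since \(T>N\), we obtain \(N(2N-4nK)<\Lambda\).
This is false, because \(2N-4nK\ge N\ge\sqrt\Lambda\).
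\end{proof}

\section{The concavity function and its variations}\label{sec:concavity}

The following estimate is the main step of the paper.

\begin{proposition}\label{prop:hessian}
Let \(u\in C^2(\overline B_2)\) be an admissible solution of \eqref{eq:pde}, with
\[
 f\ge1,\qquad \norm f_{C^\alpha(B_2)}\le\Lambda,\qquad |Du|\le M,
\]
where \(M\ge1\).
Then \(|D^2u(0)|\le\exp(CM^2)\) with \(C=C(n,\alpha,\Lambda)\).
\end{proposition}

For \(y,z\in\overline B_2\) and \(0\le\lambda\le1\), write
\[
 x=\lambda y+(1-\lambda)z,\qquad d=|y-z|,\qquad r=\sqrt{\lambda(1-\lambda)}\,d.
\]
Since \(|y-x|=(1-\lambda)d\) and \(|z-x|=\lambda d\), we have
\begin{equation}\label{eq:r}
 r^2=|y-x|\,|z-x|=\lambda|y-x|^2+(1-\lambda)|z-x|^2,\qquad 2r\le d.
\end{equation}
The expression \(\Con[w]=\lambda w(y)+(1-\lambda)w(z)-w(x)\) vanishes for affine \(w\), and \(\Con[|\cdot|^2]=r^2\).
Given \(\chi\in C^2(\mathbb R^n)\) and a convex function \(m\in C^2((0,\infty))\), define
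\begin{equation}\label{eq:Z}
 Z(y,z,\lambda,A)=A\Big(\Con[u]-\frac A2r^2\Big)-\chi(x)-m(A),\qquad A\ge1.
\end{equation}
We first find the consequences of maximality, which do not involve the equation.
We then choose \(\chi\) and \(m\).

\subsection{Two variations at a maximum}

\begin{lemma}\label{lem:variations}
Suppose that \(Z\) has a local maximum at a point with \(y,z\in B_2\), \(r>0\), and \(A>1\).
Choose coordinates in which \(y-z=de_1\), and put
\[
 X=D^2u(x),\qquad Y=\lambda D^2u(y)+(1-\lambda)D^2u(z).
\]
Then
\begin{equation}\label{eq:variations}
 X+\frac1AD^2\chi(x)\ge\diag(A,Y'),
 \qquad
 Y_{11}\le b:=\frac{A\,m''(A)}{r^2+m''(A)}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(w=u-\frac A2|\cdot|^2\), where \(A\) is the maximizing value, and let \(P=Dw(x)+A^{-1}D\chi(x)\).
As \(0<\lambda<1\), the first derivative tests in \(y\), \(z\), and \(\lambda\) give
\[
 Dw(y)=Dw(z)=P,\qquad w(y)-w(z)=P\cdot(y-z).
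\]
So \(w\) has the same tangent plane at \(y\) and \(z\).
Subtracting it from \(u\) changes neither \(Z\) nor \(D^2u\), and we may assume that
\begin{equation}\label{eq:flat}
 w=0\quad\text{and}\quad Dw=0\qquad\text{at }y\text{ and at }z.
\end{equation}
In the two variations below, the values of \(w\) at the endpoints are therefore of second order.
The change in the weight \(\lambda\) affects \(\Con[w]\), for a given middle point, only at third order.

First keep \(A\) fixed and replace \((y,z,\lambda)\) by \((y+\xi',z+\xi',\lambda+\xi_1/d)\).
The middle point moves to \(x+\xi\), and by \eqref{eq:flat} the value of \(Z\) becomes
\[
 \frac A2\,\xi'\cdot(Y-AI)\xi'-Aw(x+\xi)-\chi(x+\xi)-m(A)+o(|\xi|^2).
\]
Its quadratic part is nonpositive, so
\[
 \xi'\cdot(Y-AI)\xi'\le\xi\cdot\big(X-AI+A^{-1}D^2\chi(x)\big)\xi .
\]
Adding \(A|\xi|^2\) to both sides gives the first inequality in \eqref{eq:variations}.

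Next fix \(k\in\mathbb R\) and replace \((y,z,A)\) by \((y+te_1,z-te_1,A-kt)\), adjusting \(\lambda\) so that \(x\) stays fixed.
By \eqref{eq:r}, \(r^2\) becomes \(r^2+td+t^2\).
By \eqref{eq:flat}, the value of \(Z\) becomes
\[
 (A-kt)\Big(-w(x)+\frac{t^2}2(Y_{11}-A)+\frac{kt}2(r^2+td)\Big)-\chi(x)-m(A-kt)+o(t^2).
\]
The coefficient of \(t^2\) is nonpositive, that is,
\[
 A(Y_{11}-A)+Akd-k^2(r^2+m'')\le0.
\]
Take \(k=Ar/(r^2+m'')\) and use \(d\ge2r\).
This gives \(Y_{11}\le A-Ar^2/(r^2+m'')=b\).
\end{proof}

\subsection{A logarithmic cutoff}

\begin{proof}[Proof of Proposition~\ref{prop:hessian}]
Let \(p=4/\alpha\), and let \(L\ge4M\) be a constant to be fixed below.
In \eqref{eq:Z} take
\[
 \chi(x)=M^2|x|^4,\qquad m(A)=M^2\theta^p,\qquad \theta=\Big(2-\frac{\log A}L\Big)_+ .
\]
Since \(p>4\), the function \(m\) is \(C^2\).
It is nonincreasing, and it is convex because
\begin{equation}\label{eq:m}
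 A^2m''(A)=M^2\Big(\frac pL\,\theta^{p-1}+\frac{p(p-1)}{L^2}\,\theta^{p-2}\Big).
\end{equation}
It suffices to prove that \(Z\le0\) for some \(L\le CM^2\).
Indeed, taking \(A=e^{2L}\), \(z=-y\), and \(\lambda=1/2\) then gives
\[
 u(y)+u(-y)-2u(0)\le e^{2L}|y|^2 .
\]
Hence \(D^2u(0)\le e^{2L}I\), and \(|D^2u(0)|<\Delta u(0)\le ne^{2L}\).

Suppose that \(Z\) is positive somewhere.
For \(A\ge\max_{\overline B_2}|D^2u|\), the function \(u-\frac A2|\cdot|^2\) is concave and \(Z\le0\).
So \(Z\) attains a positive maximum, and we work at that point.
There \(r>0\), since otherwise \(\Con[u]=0\).
Put
\[
 \tau=Ar/M.
\]

We begin by checking that the maximum is interior.
The gradient bound gives
\[
 \Con[u]\le2M\lambda(1-\lambda)d=2Mr^2/d\le Mr.
\]
From \(Z>0\) we deduce
\[
 d<\frac{4M}A,\qquad |x|^4+\theta^p<\tau-\frac{\tau^2}2\le\frac12 .
\]
Thus \(\tau<2\), \(|x|<1\), and \(\theta<1\).
The last inequality means that
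\begin{equation}\label{eq:A-large}
 A>e^L.
\end{equation}
In particular \(A>4M\), so \(d<1\) and \(y,z\in B_2\).
Lemma~\ref{lem:variations} therefore applies, and we use its notation \(X,Y,b\).
Moreover, \(\partial_AZ=0\) gives \(\Con[u]=Ar^2+m'(A)\le Ar^2\).
Using \(Z>0\) once more, we get
\begin{equation}\label{eq:small}
 |x|^4+\theta^p\le\tau^2 .
\end{equation}

Now we use the equation.
The matrix \(Y\) lies in \(\Gtwo\), and concavity gives
\[
 G(Y)\ge\lambda\sqrt{f(y)}+(1-\lambda)\sqrt{f(z)}\ge1.
\]
By Jensen's inequality and \eqref{eq:r}, \(\lambda|y-x|^\alpha+(1-\lambda)|z-x|^\alpha\le r^\alpha\).
Since \([\sqrt f]_{C^\alpha}\le\Lambda\) and \(r\le\tau\), we obtain \(G(X)-G(Y)\le\Lambda\tau^\alpha\), and so
\[
 \sigma_2(X)-\sigma_2(Y)\le2G(X)\big(G(X)-G(Y)\big)\le\delta:=2\Lambda^{3/2}\tau^\alpha .
\]
By \eqref{eq:small}, \(D^2\chi(x)\le12M^2|x|^2I\le12M^2\tau I\).
Hence \eqref{eq:variations} gives the hypotheses of Lemma~\ref{lem:block} with \(\eps=12M^2\tau/A\).
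As \(b\ge0\), \(A\ge1\), and \(\tau\le2\tau^\alpha\), that lemma yields
\begin{equation}\label{eq:gap}
 A-b\le n\eps+(1+b)(n\eps A+\delta)\le C_1M^2(1+b)\,\tau^\alpha,
 \qquad C_1=48n+2\Lambda^{3/2}.
\end{equation}

On the other hand, the definition of \(b\), \eqref{eq:m}, \(\theta<1\), and \eqref{eq:small} give
\begin{equation}\label{eq:ratio}
 \frac b{A-b}=\frac{m''(A)}{r^2}
 \le\frac{p^2}L\,\frac{\theta^{p-2}}{\tau^2}
 \le\frac{p^2}L\,\tau^{-4/p}=\frac{p^2}L\,\tau^{-\alpha}.
\end{equation}
We fix \(L=2C_1p^2M^2\).
The product of \eqref{eq:gap} and \eqref{eq:ratio} is then \(b\le\frac12(1+b)\), so \(b\le1\).
Returning to \eqref{eq:gap} and using \(\tau<2\), we find
\[
 A\le1+4C_1M^2<1+L<e^L,
\]
contrary to \eqref{eq:A-large}.
Therefore \(Z\le0\).
\end{proof}

\section{Proofs of the main theorems}\label{sec:completion}

The remaining steps are routine.
Dividing \(u\) by \(\sqrt{f_0}\), we assume from now on that \(f\ge1\).

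\subsection{The interior Hessian bound}

\begin{theorem}\label{thm:hessian}
In the setting of Theorem~\ref{thm:smooth}, put \(K=1+\osc_{B_2}u\).
Then
\[
 |Du|\le CK,\qquad |D^2u|\le\exp(CK^2)\qquad\text{in }B_{3/2},
\]
where \(C\) depends only on \(n\), \(\alpha\), \(f_0\), and \(\norm f_{C^\alpha(B_2)}\).
\end{theorem}

\begin{proof}
For \(x_0\in B_{7/4}\), the function \(64\,u(x_0+x/8)\) is smooth and admissible on \(\overline B_2\).
It solves \eqref{eq:pde} with right-hand side \(f(x_0+x/8)\), whose \(C^\alpha\) norm is at most that of \(f\).
Proposition~\ref{prop:gradient} gives \(|Du|\le CK\) in \(B_{7/4}\).
For \(x_0\in B_{3/2}\), Proposition~\ref{prop:hessian} then applies to the same function with \(M=CK\).
\end{proof}

\subsection{H\"older continuity of the Hessian}

We quote two classical interior estimates.
The first is the Evans--Krylov theorem combined with Caffarelli's perturbation theorem \cite[Theorems~6.6 and~8.1]{CC}.
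The second is the Schauder estimate \cite[Corollary~6.3]{GT}.

\begin{proposition}\label{prop:classical}
Let \(0<\rho<R\).
\begin{enumerate}
\item[(i)]
Let \(F\) be concave and uniformly elliptic on \(\Sym(n)\), with \(F(0)=0\).
There is \(\bar\beta\in(0,1)\), depending only on \(n\) and the ellipticity constants, such that for \(0<\beta<\bar\beta\) and \(v\in C^\infty(B_R)\),
\[
 \norm v_{C^{2,\beta}(B_\rho)}\le C\big(\norm v_{L^\infty(B_R)}+\norm{F(D^2v)}_{C^\beta(B_R)}\big).
\]
\item[(ii)]
For any \(0<\beta<1\), the same inequality holds with \(\tr(aD^2v)\) in place of \(F(D^2v)\), provided \(a\in C^\beta(B_R;\Sym(n))\) is uniformly positive definite.
\end{enumerate}
The constant depends only on \(n,\beta,\rho,R\), the ellipticity constants, and, in \textup{(ii)}, on \(\norm a_{C^\beta(B_R)}\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
All constants here depend only on the quantities listed in the theorem.
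By Theorem~\ref{thm:hessian}, on \(B_{3/2}\) the Hessian of \(u\) lies in a compact convex set
\[
 \mathcal K=\{H\in\Gtwo:\sigma_2(H)\ge1,\ |H|\le C\}.
\]
The matrices \(\Slin(H)\) and \(DG(H)=\Slin(H)/(2G(H))\) are bounded and uniformly positive definite on \(\mathcal K\).
So the operator
\[
 F(N)=\min_{H\in\mathcal K}\tr\big(DG(H)N\big)
\]
is concave and uniformly elliptic, with \(F(0)=0\).
It equals \(G\) on \(\mathcal K\), because \(G\) is concave and homogeneous of degree one.
Thus \(F(D^2u)=\sqrt f\), and Proposition~\ref{prop:classical}(i) gives \(\norm u_{C^{2,\beta}(B_1)}\le C\) for some \(\beta\in(0,\alpha)\).

To reach the exponent \(\alpha\), let \(|h|\le1/8\) and \(v=u(\cdot+h)-u\).
Since \(\sigma_2\) is quadratic,
\[
 \tr(aD^2v)=f(\cdot+h)-f\quad\text{in }B_{7/8},
 \qquad a=\Slin\Big(\frac{D^2u(\cdot+h)+D^2u}2\Big).
\]
The matrix \(a\) is uniformly positive definite and bounded in \(C^\beta\), and \(|v|\le C|h|\).
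The right-hand side is bounded by \(C|h|^\alpha\), and its increments over a distance \(s\) are at most \(C\min\{s,|h|\}^\alpha\).
Its \(C^\beta\) norm is therefore at most \(C|h|^{\alpha-\beta}\).
Proposition~\ref{prop:classical}(ii) gives \([D^2v]_{C^\beta(B_{3/4})}\le C|h|^{\alpha-\beta}\).
Comparing \(D^2v\) at \(x+h\) and at \(x\), we get
\begin{equation}\label{eq:second-difference}
 |D^2u(x+2h)-2D^2u(x+h)+D^2u(x)|\le C|h|^\alpha\qquad(x\in B_{1/2}).
\end{equation}

Let \(Q\) be the supremum of \(|h|^{-\alpha}|D^2u(x+h)-D^2u(x)|\) over \(x\in B_{1/2}\) and \(0<|h|\le1\).
It is finite because \(u\) is smooth.
For \(|h|\le1/8\), \eqref{eq:second-difference} implies
\[
 2|D^2u(x+h)-D^2u(x)|\le|D^2u(x+2h)-D^2u(x)|+C|h|^\alpha\le(2^\alpha Q+C)|h|^\alpha.
\]
For \(1/8\le|h|\le1\), the quotient is bounded by Theorem~\ref{thm:hessian}.
Hence \(Q\le2^{\alpha-1}Q+C\).
Since \(\alpha<1\), we conclude that \([D^2u]_{C^\alpha(B_{1/2})}\le Q\le C\).
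\end{proof}

\subsection{Passage to viscosity solutions}

As in \cite{CZZ}, we approximate by smooth solutions.
They are provided by the following result of Caffarelli--Nirenberg--Spruck \cite{CNS}.

\begin{proposition}\label{prop:dirichlet}
Let \(D\) be a ball.
For every positive \(\psi\in C^\infty(\overline D)\) and every \(\phi\in C^\infty(\partial D)\), there is an admissible \(v\in C^\infty(\overline D)\) with \(\sigma_2(D^2v)=\psi\) in \(D\) and \(v=\phi\) on \(\partial D\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:viscosity}]
Take a ball \(D\Subset B_2\).
Mollification gives \(f_j\in C^\infty(\overline D)\) converging uniformly to \(f\), with \(f_j\ge1\) and \(\norm{f_j}_{C^\alpha(D)}\le\norm f_{C^\alpha(B_2)}\).
Let \(\phi_j\in C^\infty(\partial D)\) converge uniformly to \(u|_{\partial D}\), and let \(u_j\) be the solution with data \(f_j,\phi_j\) from Proposition~\ref{prop:dirichlet}.

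Fix \(0<t<1\).
For large \(j\) we have \((1-t)^2f_j<f<(1+t)^2f_j\) on \(\overline D\).
By the definition of a viscosity solution, \(u-(1-t)u_j\) has no interior maximum in \(D\), and \(u-(1+t)u_j\) has no interior minimum.
On \(\partial D\), both functions are bounded in absolute value by
\[
 \eta_j=t\norm u_{L^\infty(D)}+2\norm{\phi_j-u}_{L^\infty(\partial D)}.
\]
Consequently
\[
 \frac{u-\eta_j}{1-t}\le u_j\le\frac{u+\eta_j}{1+t}\qquad\text{in }D.
\]
Letting \(j\to\infty\) and then \(t\to0\) shows that \(u_j\to u\) uniformly.
Theorem~\ref{thm:smooth}, after rescaling, bounds \(u_j\) in \(C^{2,\alpha}\) on each ball \(D'\Subset D\), uniformly in \(j\).
The Arzel\`a--Ascoli theorem now gives \(u\in C^{2,\alpha}(D')\).
\end{proof}

\end{document}
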